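\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\adiv}{\widehat{\operatorname{div}}}
\newcommand{\uv}{\underline{v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Globally valued fields: a short proof of the equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben Yaacov, Destic, Hrushovski and Szachniewicz that six kinds of structure on a field are equivalent, among them heights, positive functionals, and measures on the space of pseudo-valuations. The proof applies to every field, with or without the product formula. Its main step uses the binomial theorem and a totally ordered quotient of a lattice group, and no theorem of valuation theory.
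\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weil height of a tuple of algebraic numbers is a weighted sum of the terms $\max_i\log|x_i|$ over the places of a number field, and the product formula makes it a function on projective space. Much of the theory survives if the sum is replaced by an integral
\[
h(x_1,\dots,x_n)=\int \max_i\log|x_i|_\omega\,d\nu(\omega)
\]
over a family of absolute values on an arbitrary field $F$. This idea underlies Gubler's $M$-fields \cite{Gub}, the adelic curves of Chen and Moriwaki \cite{CM}, and the globally valued fields of Ben Yaacov and Hrushovski \cite{BH}. Ben Yaacov, Destic, Hrushovski and Szachniewicz \cite{BDHS} showed that one can just as well start from a few formal properties of $h$. Write $(x,y)$ for the concatenation of two tuples, and $x\otimes y$ for the tuple of all products $x_iy_j$.

\begin{definition}\label{def:height}
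A \emph{height} on $F$ is a function $h:\bigcup_{n\geq1}F^n\to\RR\cup\{-\infty\}$ that is invariant under permutations of coordinates, equals $-\infty$ exactly on the zero tuples, and satisfies
\[
h(1,1)=0,\qquad h(x\otimes y)=h(x)+h(y),\qquad h(x)\leq h(x,y),
\]
together with $h(x+y)\leq h(x,y)+e$ for tuples of equal length, where $e\geq0$ is a constant. It is \emph{global} if it vanishes on $F^\times$.
\end{definition}

The purpose of this paper is to give a short, self-contained proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{BDHS}}]\label{thm:main}
For every field $F$, the following kinds of data are in explicit bijection, and the bijections match the global data of each kind:
\begin{enumerate}
\item local terms (Definition \ref{def:terms});
\item heights (Definition \ref{def:height});
\item positive functionals (Definition \ref{def:functional});
\item families of local measures (Definition \ref{def:family});
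\item admissible measures, up to renormalisation (Definition \ref{def:admissible});
\item lattice valuations, up to equivalence (Definition \ref{def:latval}).
\end{enumerate}
\end{theorem}

The difficult step is from (2) to (3). A height readily defines a linear form $l$ on the lattice group $\Lambda$ generated by $F^\times$. One must show that $l(\alpha)\geq0$ whenever $\alpha$ is \emph{effective}, that is, non-negative at every pseudo-valuation.

In \cite{BDHS} this is deduced from a description of all effective elements by integer linear combinations with controlled coefficients. That description is reached through minimal pseudo-seminorms and their spectral radii, Chevalley's extension theorem, an ultrapower of a complete valued field, the classification of complete Archimedean fields, and a counting argument with integer polynomials. Chambert-Loir's Bourbaki report \cite[\S1]{CL}, which treats four of the six structures, follows the same route.

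We bypass this description, which is of independent interest and is not reproved here. Instead we observe that every height satisfies the exact identity
\begin{equation}\label{eq:key}
h(1,x,y,2x,2y)=h(x,y,2x,2y)\qquad\text{for }x,y\in F\text{ with }x+y=1
\end{equation}
(Lemma \ref{lem:binomial}). The constant $e$ has disappeared. The identity says that the triangle inequality for valuations holds in the quotient of $\Lambda$ by the null ideal of $l$. It therefore holds in every further quotient, and the totally ordered quotients supply all the pseudo-valuations we need (Proposition \ref{prop:point}). A second simplification concerns the passage from (4) to (5), where a single formula, \eqref{eq:glue}, replaces a recursive construction of sections.

The resulting dictionary is the following, in notation introduced below.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
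\hline
Structure & Relation to the positive functional $l$\\
\hline
Local terms & $R_t(a)=l(t(\adiv a))$\\
Height & $h(x)=l(D(x))$\\
Local measures & $\int v(\beta)\,d\mu_a=l(\beta)$ for $\beta\in\langle(\adiv a)^+\rangle$\\
Admissible measure & $\int v(\alpha)\,d\mu=l(\alpha)$\\
Lattice valuation & $\int t(\uv(a))=l(t(\adiv a))$\\
\hline
\end{tabular}
\end{center}

The individual ingredients are known. The proof of \eqref{eq:key} is Artin's binomial argument for absolute values \cite[Chapter 1]{Art}. In \cite{BDHS} that argument is applied to a single pseudo-valuation, and tensor powers are used to improve constants for heights; our point is to apply it to the height itself. Totally ordered quotients of lattice groups, and the real-valued maps they define, go back to Lorenzen \cite{Lor} and Yosida \cite{Yos}; see \cite{BKW}. The definitions, the linear form attached to a height, the construction of local measures by the Riesz theorem, and the idea of well-ordering $F^\times$ are taken from \cite{BDHS}. None of the results of that paper is assumed.

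Besides Zorn's lemma and elementary facts on lattice groups and integration, we use two classical theorems about a compact Hausdorff space $X$ (see \cite{Fol}). By the Stone--Weierstrass theorem, a vector sublattice of $C(X)$ that contains the constants and separates points is dense. By the Riesz theorem, a positive linear form on $C(X)$ is integration against a unique Radon measure.

\section{Valuations}

Fix a field $F$. Let $\Delta$ be a divisible totally ordered abelian group. A sum of two elements of $\Delta\cup\{\pm\infty\}$ is \emph{defined} unless its terms are $\infty$ and $-\infty$.

\begin{definition}
A map $v:F\to\Delta\cup\{\pm\infty\}$ is \emph{multiplicative} if $v(0)=\infty$, $v(1)=0$, and $v(xy)=v(x)+v(y)$ whenever the sum is defined. It is \emph{non-trivial} if it takes a value outside $\{0,\pm\infty\}$. An \emph{abstract pseudo-valuation} is a non-trivial multiplicative map with $v(2)\neq-\infty$ and
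\begin{equation}\label{eq:triangle}
v(x+y)\geq\min(v(x),v(y))+\min(v(2),0)\qquad(x,y\in F).
\end{equation}
When $\Delta=\RR$ we call it a \emph{pseudo-valuation}.
\end{definition}

\begin{definition}
The space $\Omega$ consists of the non-trivial maps in the closure of the set of pseudo-valuations in the compact space $[-\infty,\infty]^F$.
\end{definition}

Non-triviality is an open condition and multiplicativity is a closed one. So $\Omega$ is locally compact, its points are multiplicative, and the pseudo-valuations are dense in it. The group $\RR_{>0}$ acts on $\Omega$ by scaling.

\section{Lattices}

Lattice groups are abelian. We write $\alpha^+=\alpha\vee0$, $\alpha^-=(-\alpha)\vee0$ and $|\alpha|=\alpha^++\alpha^-$, so that $\alpha=\alpha^+-\alpha^-$ and $\alpha^+\wedge\alpha^-=0$. An \emph{ideal} is a subgroup that contains $\beta$ whenever it contains some $\alpha$ with $|\beta|\leq|\alpha|$. The quotient of a divisible lattice group by an ideal is again a divisible lattice group, and in particular a $\QQ$-vector space.

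\begin{definition}
Let $\Lambda=\Lambda(F)$ be the universal divisible lattice group on $F^\times$. Thus there is a homomorphism $\adiv:F^\times\to\Lambda$ through which every homomorphism from $F^\times$ to a divisible lattice group factors by a unique morphism of lattice groups. Concretely, take the monoid of non-empty finite subsets of $F^\times$ under multiplication, form its Grothendieck group, and tensor with $\QQ$. The class of a set $X$ is $\bigvee_{x\in X}\adiv x$.

A \emph{tropical polynomial} $t(x_1,\dots,x_n)$ is an element of the universal divisible lattice group on $\ZZ x_1\oplus\dots\oplus\ZZ x_n$. It can be evaluated at any $n$ elements of a divisible lattice group.
\end{definition}

For a non-zero tuple $x$ put $D(x)=-\bigwedge_{x_i\neq0}\adiv x_i$. This is the class of the set of inverses of the non-zero coordinates of $x$. We have
\[
D(x\otimes y)=D(x)+D(y),\qquad D(x,y)=D(x)\vee D(y),
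\]
and every element of $\Lambda$ has the form $\frac1m(D(x)-D(y))$ with $m\geq1$. It follows that for every $\alpha\in\Lambda$ there are $a_1,\dots,a_n\in F^\times$ with
\begin{equation}\label{eq:dominate}
|\alpha|\leq(\adiv a_1)^++\dots+(\adiv a_n)^+.
\end{equation}

\begin{lemma}\label{lem:eval}
Let $v:F\to\Delta\cup\{\pm\infty\}$ be multiplicative. There is a unique map $\alpha\mapsto v(\alpha)$ from $\Lambda$ to $\Delta\cup\{\pm\infty\}$ that sends $\adiv x$ to $v(x)$ and commutes with $\vee$, $\wedge$ and multiplication by non-zero rationals. It is additive whenever the sum is defined, and
\begin{equation}\label{eq:eval}
v(\alpha)=\frac1m\max_{x\in X}\min_{y\in Y}v(x/y)\quad\text{if}\quad m\alpha=\bigvee_{x\in X}\adiv x-\bigvee_{y\in Y}\adiv y.
\end{equation}
\end{lemma}

\begin{proof}
Since $m\alpha=\bigvee_x\bigwedge_y\adiv(x/y)$, such a map must be given by \eqref{eq:eval}. For existence, note that $v(x^{-1})=-v(x)$ and that $\{v\geq0\}$ is closed under products. So this set is the positive cone of a total order on the group $G=F^\times/\{v=0\}$. The map $v$ descends to $G$ and extends to $G\otimes\QQ$ by $v(g\otimes\frac1m)=\frac1mv(g)$. The extension is non-decreasing, commutes with non-zero rational multiples, and is additive whenever the sum is defined. Compose it with the morphism $\Lambda\to G\otimes\QQ$ given by the universal property.
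\end{proof}

By \eqref{eq:eval}, the function $v\mapsto v(\alpha)$ is continuous on the space of multiplicative maps $F\to[-\infty,\infty]$, and $v$ is non-trivial as soon as some $v(\alpha)$ is finite and non-zero.

\begin{definition}\label{def:functional}
An element $\alpha\in\Lambda$ is \emph{effective} if $v(\alpha)\geq0$ for all $v\in\Omega$, or equivalently, by density, for all pseudo-valuations $v$. A \emph{positive functional} is a $\QQ$-linear form $l:\Lambda\to\RR$ that is non-negative on effective elements. It is \emph{global} if $l(\adiv a)=0$ for all $a\in F^\times$.
\end{definition}

Such a form kills the ideal of elements that vanish at every $v\in\Omega$. It is therefore the same thing as a positive form on the quotient by this ideal, the group of \emph{lattice divisors} of \cite{BDHS}.

The triangle inequality is encoded by the elements
\[
\theta=D(1,2)\geq0,\qquad \tau_x=D(x,1-x)+\theta\qquad(x\in F).
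\]
If $x,y\in F$ and $z=x+y\neq0$, then
\begin{equation}\label{eq:tau}
\tau_{x/z}=\adiv z+D(x,y)+\theta.
\end{equation}
For an abstract pseudo-valuation $v$, the value $v(\theta)=-\min(v(2),0)$ is finite, and \eqref{eq:triangle} applied to $1=x+(1-x)$ gives
\begin{equation}\label{eq:taupos}
v(\tau_x)\geq0.
\end{equation}
In particular each $\tau_x$ is effective. These formulas are valid in characteristic two as well, where $\theta=0$.

\begin{definition}\label{def:latval}
An \emph{$L^1$-lattice} is a Banach lattice $\Gamma$ whose norm is additive on the positive cone. (Requiring additivity only for disjoint elements gives the same class; see \cite[\S2.7]{MN}.) Then $\int\gamma=\|\gamma^+\|-\|\gamma^-\|$ is a positive linear form and $\|\gamma\|=\int|\gamma|$.

A \emph{lattice valuation} is a homomorphism $\uv:F^\times\to\Gamma$ to an $L^1$-lattice, extended by $\uv(0)=\infty$, such that
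\[
\uv(x+y)\geq\bigl(\uv(x)\wedge\uv(y)\bigr)+\bigl(\uv(2)\wedge0\bigr)\qquad(x,y\in F)
\]
and the induced morphism $\rho:\Lambda\to\Gamma$ has dense image. It is \emph{global} if $\int\uv(a)=0$ for all $a\in F^\times$. Two lattice valuations are \emph{equivalent} if an isomorphism of $L^1$-lattices carries one to the other.
\end{definition}

\section{Positivity}

Consider the following condition on a $\QQ$-linear form $l:\Lambda\to\RR$, in which valuations are not mentioned:
\begin{equation}\label{eq:P}
l(\alpha)\geq0\ \text{ for all }\alpha\geq0,\qquad l(\tau_x^-)=0\ \text{ for all }x\in F.\tag{P}
\end{equation}

\begin{proposition}\label{prop:point}
Suppose that $l$ satisfies \eqref{eq:P}, and let $\alpha,u\in\Lambda$ with $l(\alpha)<0$. Then there is a pseudo-valuation $v$ such that $v(\alpha)<0$ and $v(u)$ is finite.
\end{proposition}

\begin{proof}
Put $w=|\alpha|+|u|+\theta$. Choose a rational $\varepsilon>0$ with $l(\alpha+\varepsilon w)<0$, and let $\beta=(\alpha+\varepsilon w)^-$, so that $l(\beta)>0$. The ideal $\{\gamma:l(|\gamma|)=0\}$ contains every $\tau_x^-$ but not $\beta$. By Zorn's lemma it lies in an ideal $J$ that is maximal among those not containing $\beta$.

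The quotient $T=\Lambda/J$ is totally ordered. Indeed, suppose that neither $\gamma^+$ nor $\gamma^-$ lies in $J$. By maximality there are $p\in J$ and $n\in\NN$ with $\beta\leq p+n\gamma^+$ and $\beta\leq p+n\gamma^-$. Then $0\leq\beta\leq p+n(\gamma^+\wedge\gamma^-)=p$, so $\beta\in J$, a contradiction.

In $T$ we have $\tau_x\geq0$ for all $x$. Since $\beta\neq0$ in $T$, we also have $\alpha+\varepsilon w<0$ there, and hence $w>0$ because $w\geq|\alpha|$. For $\gamma\in\Lambda$ let
\[
\sigma(\gamma)=\inf\{q\in\QQ:\gamma\leq qw\text{ in }T\}\in[-\infty,\infty]
\]
be the standard part of the ratio $\gamma/w$. As $T$ is totally ordered, $\sigma$ commutes with $\vee$, $\wedge$ and non-zero rational multiples, and is additive whenever the sum is defined. So $v(x)=\sigma(\adiv x)$ and $v(0)=\infty$ define a multiplicative map, and $v(\gamma)=\sigma(\gamma)$ for all $\gamma$ by Lemma \ref{lem:eval}. The choice of $w$ gives
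\[
-1\leq v(\alpha)\leq-\varepsilon,\qquad |v(u)|\leq1,\qquad 0\leq v(\theta)\leq1.
\]
Thus $v$ is non-trivial and $v(2)\neq-\infty$. If $z=x+y\neq0$, then \eqref{eq:tau} gives $\adiv z\geq-D(x,y)-\theta$ in $T$, and applying $\sigma$ yields \eqref{eq:triangle}. If $x+y=0$, then \eqref{eq:triangle} is trivial.
\end{proof}

\begin{corollary}\label{cor:P}
A $\QQ$-linear form on $\Lambda$ is a positive functional if and only if it satisfies \eqref{eq:P}.
\end{corollary}

\begin{proof}
Condition \eqref{eq:P} is sufficient by Proposition \ref{prop:point}. It is necessary because every $\alpha\geq0$ is effective, and so is $-\tau_x^-=\tau_x\wedge0$.
\end{proof}

\section{Measures}

A \emph{Radon measure} is a locally finite Borel measure that is inner regular with respect to compact sets. A function $f$ on $\Omega$ is \emph{homogeneous} if $f(cv)=cf(v)$ for $c>0$. For $u\geq0$ in $\Lambda$ put
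\[
U_u=\{v\in\Omega:0<v(u)<\infty\},\qquad\Omega(u)=\{v\in\Omega:v(u)=1\},
\]
and let $\langle u\rangle=\{\beta\in\Lambda:|\beta|\leq nu\text{ for some }n\}$. The set $U_u$ is open. The set $\Omega(u)$ is compact, because the condition $v(u)=1$ is closed and implies non-triviality. The map $p_u(v)=v/v(u)$ identifies the orbit space $U_u/\RR_{>0}$ with $\Omega(u)$, and we make this identification throughout. We view measures on $\Omega(u)$ as measures on $\Omega$.

When $a\in F^\times$ appears in place of $u$, it stands for $(\adiv a)^+$. The sets $U_a=\{0<v(a)<\infty\}$ cover $\Omega$.

\begin{definition}\label{def:family}
A \emph{family of local measures} consists of finite Radon measures $\mu_a$ on $\Omega(a)$, for $a\in F^\times$, such that for all $a,b$ we have $\mu_a\{v(b)=\infty\}=0$ and
\begin{equation}\label{eq:compat}
\int_{U_b}f\,d\mu_a=\int_{U_a}f\,d\mu_b\qquad\text{for all homogeneous Borel }f\geq0.
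\end{equation}
It is \emph{global} if $\mu_a$ and $\mu_{a^{-1}}$ have the same total mass for every $a$.
\end{definition}

On $U_a\cap U_b$, a homogeneous function is $v(a)$ times a function of the orbit. So \eqref{eq:compat} is the condition $d\mu_a/d\mu_b=v(a)/v(b)$ of \cite{BDHS} on the common part of the two orbit spaces.

\begin{definition}\label{def:admissible}
A Radon measure $\mu$ on $\Omega$ is \emph{admissible} if, for each $a\in F^\times$, the function $v\mapsto v(a)$ is integrable and $p_a$ has a Borel section $s_a(v)=c_a(v)\,v$ such that
\[
\mu|_{U_a}=s_{a*}\nu_a,\qquad\text{where }\nu_a=p_{a*}(\mu|_{U_a}).
\]
It is \emph{global} if $\int v(a)\,d\mu=0$ for all $a$. An admissible measure $\mu'$, with data $c'_a$ and $\nu'_a$, is a \emph{renormalisation} of $\mu$ if $d\nu_a/d\nu'_a=c'_a/c_a$ for all $a$.
\end{definition}

If $m$ is a Radon measure on $\Omega$ for which $v\mapsto v(u)$ is integrable, let $m^u=p_{u*}\bigl(v(u)\cdot m|_{U_u}\bigr)$. This is a finite Radon measure on $\Omega(u)$, and
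\begin{equation}\label{eq:loc}
\int f\,dm^u=\int_{U_u}f\,dm
\end{equation}
for every homogeneous Borel $f$ that is non-negative or $m$-integrable. For admissible $\mu$ we have $\mu^a=c_a\nu_a$. Hence \emph{$\mu'$ is a renormalisation of $\mu$ if and only if $\mu'^a=\mu^a$ for all $a$.}

We say that $m$ \emph{represents $l$ on $\langle u\rangle$} if, for every $\beta\in\langle u\rangle$, the function $v\mapsto v(\beta)$ is integrable with integral $l(\beta)$.

\begin{lemma}\label{lem:riesz}
Let $l$ be a positive functional and $u\geq0$. There is a unique Radon measure $m_u$ on $\Omega(u)$ that represents $l$ on $\langle u\rangle$. Any Radon measure $m$ on $\Omega$ that represents $l$ on $\langle u\rangle$ satisfies $m^u=m_u$.
\end{lemma}

\begin{proof}
The functions $v\mapsto v(\beta)$, for $\beta\in\langle u\rangle$, form a $\QQ$-vector sublattice of $C(\Omega(u))$ containing $1$. They separate points, as one sees by taking $\beta=(\adiv x\wedge nu)\vee(-nu)$ with $n$ large. By Stone--Weierstrass, applied to its closure, this sublattice is dense.

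Suppose that $\beta\in\langle u\rangle$ and $l(\beta)<0$. Proposition \ref{prop:point} gives $v\in\Omega$ with $v(\beta)<0$ and $v(u)$ finite. Since $|\beta|\leq nu$ for some $n$, we have $v(u)>0$, so $\beta$ is negative at the point $p_u(v)\in\Omega(u)$. Consequently $l$ descends to a positive form on our sublattice, and $|l(\beta)|\leq l(u)\sup_{\Omega(u)}|v(\beta)|$. This form extends uniquely to a positive form on $C(\Omega(u))$, and the Riesz theorem gives the existence and uniqueness of $m_u$.

Now let $m$ represent $l$ on $\langle u\rangle$. Almost everywhere outside $U_u$ we have $v(u)=0$, and hence $v(\beta)=0$ for $\beta\in\langle u\rangle$. By \eqref{eq:loc}, $m^u$ also represents $l$ on $\langle u\rangle$, so it equals $m_u$.
\end{proof}

\begin{lemma}\label{lem:glue}
For every family of local measures $(\mu_a)$ there is an admissible measure $\mu$ with $\mu^a=\mu_a$ for all $a$.
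\end{lemma}

\begin{proof}
Choose a well-ordering $\prec$ of $F^\times$. The Borel sets $W_a=U_a\setminus\bigcup_{c\prec a}U_c$ are invariant under scaling and partition $\Omega$. Define
\begin{equation}\label{eq:glue}
\mu(E)=\sum_{a\in F^\times}\mu_a(E\cap W_a).
\end{equation}
As a sum of inner regular measures, $\mu$ is an inner regular Borel measure.

Fix $b\in F^\times$. The set $C=\{a:\mu_b(W_a)>0\}$ is countable, and we claim that $\mu_b$ is carried by $W=\bigcup_{a\in C}W_a$. Let $m$ be the restriction of $\mu_b$ to the complement of $W$, so that every $W_a$ is $m$-null. By inner regularity, any union of $m$-null open sets is $m$-null. Since $U_a\subset W_a\cup\bigcup_{c\prec a}U_c$, induction along $\prec$ shows that every $U_a$ is $m$-null. Hence $m=0$, as claimed.

Let $f\geq0$ be homogeneous and Borel. Applying \eqref{eq:compat} to $f1_{W_a}$, and then the claim, we get
\begin{equation}\label{eq:glued}
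\int_{U_b}f\,d\mu=\sum_a\int_{U_b\cap W_a}f\,d\mu_a=\sum_a\int_{W_a}f\,d\mu_b=\int f\,d\mu_b.
\end{equation}
The set $\{v(b)=\infty\}$ is null for every $\mu_a$, hence for $\mu$. So \eqref{eq:glued} gives $\int v(b)^+d\mu=\mu_b(\Omega(b))<\infty$. The same holds for $b^{-1}$, so $v(b)$ is integrable. The open sets $\{v(b)>\varepsilon\}$ therefore have finite measure. As $b$ and $\varepsilon>0$ vary they cover $\Omega$, so $\mu$ is Radon. By \eqref{eq:loc} and \eqref{eq:glued}, $\mu^b=\mu_b$.

It remains to find a section. Taking $f=v(b)1_{U_b\setminus W}$ in \eqref{eq:glued} shows that $\mu(U_b\setminus W)=0$. For $v\in\Omega(b)$ put $s_b(v)=v/v(a)$ if $v\in W_a$ with $a\in C$, and $s_b(v)=v$ otherwise. Since $C$ is countable, $s_b$ is a Borel section of $p_b$. On $W_a$ we have $v(a)=1$ almost everywhere for $\mu$, so $s_b\circ p_b$ is the identity almost everywhere on $U_b$. Thus $\mu|_{U_b}=s_{b*}p_{b*}(\mu|_{U_b})$.
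\end{proof}

If $\mu$ is admissible, every function $v\mapsto v(\alpha)$ is integrable by \eqref{eq:dominate}, and so is finite almost everywhere. Hence $l_\mu(\alpha)=\int v(\alpha)\,d\mu$ is linear, and it is a positive functional.

\begin{proposition}\label{prop:measures}
The map $l\mapsto(m_a)_{a\in F^\times}$ is a bijection from positive functionals to families of local measures. The map $\mu\mapsto l_\mu$ induces a bijection from renormalisation classes of admissible measures to positive functionals.
\end{proposition}

\begin{proof}
Given $l$ and $a,b\in F^\times$, let $m=m_u$ for $u=|\adiv a|+|\adiv b|$. By Lemma \ref{lem:riesz}, $m_a=m^a$ and $m_b=m^b$. By \eqref{eq:loc}, both sides of \eqref{eq:compat} for these measures equal $\int_{U_a\cap U_b}f\,dm$. Also $v(b)$ is finite on $\Omega(u)$, so $m_a\{v(b)=\infty\}=0$. Thus $(m_a)$ is a family of local measures.

This family determines $l$, because the ideals $\langle(\adiv a)^+\rangle$ span $\Lambda$. Indeed, if $0\leq\alpha\leq u_1+\dots+u_n$ with all $u_i\geq0$, then $\alpha=(\alpha\wedge u_1)+(\alpha-u_1)^+$ and $(\alpha-u_1)^+\leq u_2+\dots+u_n$; now use induction and \eqref{eq:dominate}.

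For admissible $\mu$, Lemma \ref{lem:riesz} shows that the family of $l_\mu$ is $(\mu^a)$. By Lemma \ref{lem:glue}, every family arises in this way. So $l\mapsto(m_a)$ is bijective and every positive functional is some $l_\mu$. Finally, $l_\mu=l_{\mu'}$ if and only if $(\mu^a)=(\mu'^a)$, which is the condition for renormalisation.
\end{proof}

\section{Heights}

In the next two lemmas $h$ is a height, with constant $e$.

\begin{lemma}\label{lem:sums}
Let $x,y$ be tuples and $r\in\NN$. If each coordinate of $x$ is a sum of at most $2^r$ coordinates of $y$, with repetitions and the empty sum allowed, then $h(x)\leq h(y)+re$.
\end{lemma}

\begin{proof}
Up to order, $(1,0)^{\otimes2}$ is a subtuple of $(1,0)\otimes(1,1)^{\otimes2}$. Hence $2h(1,0)\leq h(1,0)$, that is, $h(1,0)\leq0$. If $r=0$, then up to order $x$ is a subtuple of $y\otimes(1,0)\otimes(1,1)^{\otimes k}$ for large $k$, so $h(x)\leq h(y)$. If $r>0$, write $x=x'+x''$, where each coordinate of $(x',x'')$ is a sum of at most $2^{r-1}$ coordinates of $y$. By induction, $h(x)\leq h(x',x'')+e\leq h(y)+re$.
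\end{proof}

\begin{lemma}\label{lem:binomial}
Let $x,y\in F$ with $x+y=1$, and let $w=(x,y,2x,2y)$. Then $h(1,w)=h(w)$.
\end{lemma}

\begin{proof}
Fix $n\geq1$. A coordinate $c$ of $(1,w)^{\otimes n}$ is a product of $n-k$ coordinates of $w$ for some $0\leq k\leq n$, and
\[
c=c\,(x+y)^k=\sum_{j=0}^k\binom kj\,c\,x^jy^{k-j}.
\]
In base two, $\binom kj\leq2^k$ is a sum of at most $k+1$ powers $2^i$ with $i\leq k$. Each $2^ix^jy^{k-j}$ is a product of $k$ coordinates of $w$, obtained by doubling $i$ of the $k$ factors of $x^jy^{k-j}$. So $c$ is a sum of at most $(n+1)^2$ coordinates of $w^{\otimes n}$. By Lemma \ref{lem:sums},
\[
n\,h(1,w)\leq n\,h(w)+\lceil2\log_2(n+1)\rceil\,e.
\]
Dividing by $n$ and letting $n\to\infty$ gives $h(1,w)\leq h(w)$. The reverse inequality is an axiom.
\end{proof}

\begin{proposition}\label{prop:heights}
The formula $h(x)=l(D(x))$, for non-zero tuples $x$, defines a bijection between positive functionals and heights.
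\end{proposition}

\begin{proof}
Let $l$ be a positive functional. All the axioms for $h$ except the last follow at once from the properties of $D$. For the last we may assume that $z=x+y$ is a non-zero tuple. By \eqref{eq:tau},
\[
D(x,y)+\theta-D(z)=\bigwedge_{z_i\neq0}\bigl(\adiv z_i+D(x,y)+\theta\bigr)\geq\bigwedge_{z_i\neq0}\tau_{x_i/z_i}.
\]
The right-hand side is effective, so $h(x+y)\leq h(x,y)+l(\theta)$.

Conversely, let $h$ be a height. By Lemma \ref{lem:sums} with $r=0$, the value $h(x)$ depends only on the set of non-zero coordinates of $x$. It is additive under products of such sets. By the construction of $\Lambda$, there is a unique $\QQ$-linear form $l$ with $l(D(x))=h(x)$ for all non-zero $x$. We check \eqref{eq:P}. If $\alpha=\frac1m(D(x)-D(y))\geq0$, then $\alpha=\alpha^+=\frac1m(D(x,y)-D(y))$, so
\[
l(\alpha)=\tfrac1m\bigl(h(x,y)-h(y)\bigr)\geq0.
\]
For $x\in F$ and $w=(x,1-x,2x,2-2x)$ we have $\tau_x=D(w)$, hence $\tau_x^-=(0\vee\tau_x)-\tau_x=D(1,w)-D(w)$. So $l(\tau_x^-)=0$ by Lemma \ref{lem:binomial}. By Corollary \ref{cor:P}, $l$ is a positive functional.
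\end{proof}

We turn to the last of the six structures.

\begin{definition}\label{def:terms}
Let $t(x)$ be a tropical polynomial, and let $\phi(x,y)$ be a quantifier-free formula in the language of rings that implies $x_i\neq0$ for all $i$. The pair $(\phi,t)$ is \emph{positive} if $v(t(\adiv a))\geq0$ for every field $K$, every abstract pseudo-valuation $v$ on $K$, and every solution $(a,b)$ of $\phi$ in $K$.

\emph{Local terms} on $F$ are functions $R_t:(F^\times)^n\to\RR$, one for each tropical polynomial $t(x_1,\dots,x_n)$, with the following properties. They are compatible with permuting variables and adding dummy variables. They depend $\QQ$-linearly on $t$. Finally, $R_t(a)\geq0$ whenever $(\phi,t)$ is positive and $(a,b)$ solves $\phi$ in $F$. They are \emph{global} if $R_t=0$ for $t=x_1$.
\end{definition}

\begin{proposition}\label{prop:terms}
The formula $R_t(a)=l(t(\adiv a))$ defines a bijection between positive functionals and local terms.
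\end{proposition}

\begin{proof}
If $(\phi,t)$ is positive and $(a,b)$ solves $\phi$ in $F$, then $t(\adiv a)$ is effective. So the formula turns a positive functional into local terms.

Conversely, let $(R_t)$ be local terms. We first show that $t(\adiv a)\geq0$ in $\Lambda$ implies $R_t(a)\geq0$. The multiplicative relations among $a_1,\dots,a_n$ form a subgroup of $\ZZ^n$, which is finitely generated. Let $\phi(x)$ say that the $x_i$ are non-zero and satisfy these relations. If $a'$ solves $\phi$ in a field $K$, then $a_i\mapsto\adiv a'_i$ defines a homomorphism from the group generated by the $a_i$ to $\Lambda(K)$. As $\Lambda(K)$ is divisible, it extends to $F^\times$, and so induces a morphism $\Lambda\to\Lambda(K)$. This morphism sends $t(\adiv a)$ to $t(\adiv a')$, which is therefore non-negative. Hence $(\phi,t)$ is positive, and $R_t(a)\geq0$.

Applying this to $\pm(t(x)-t'(x'))$ at a concatenation $(a,a')$ shows that $R_t(a)$ depends only on the element $t(\adiv a)$. Any two elements of $\Lambda$ can be written in this form with a common tuple $a$. So $R_t(a)=l(t(\adiv a))$ for a unique $\QQ$-linear form $l$, and $l(\alpha)\geq0$ for $\alpha\geq0$.

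By Corollary \ref{cor:P}, it remains to show that $l(\tau_c^-)\leq0$ for $c\in F$. We may assume that $c\neq0,1$, since $\tau_0=\tau_1=\theta\geq0$. If $2\neq0$ in $F$, let $\phi$ say that $x_1,\dots,x_4$ are non-zero, $x_1+x_2=1$, $x_3=2x_1$ and $x_4=2x_2$. If $2=0$ in $F$, let $\phi$ say that $x_1,x_2$ are non-zero, $x_1+x_2=1$ and $2=0$. In both cases put $t=0\wedge\bigvee_i(-x_i)$. Every solution $a$ of $\phi$ in any field has $t(\adiv a)=0\wedge\tau_{a_1}$, so $(\phi,t)$ is positive by \eqref{eq:taupos}. For the solution in $F$ with $a_1=c$ we get $-l(\tau_c^-)=R_t(a)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:terms}, \ref{prop:heights} and \ref{prop:measures} put (1), (2), (4) and (5) in bijection with (3). We now treat (6).

Let $\uv$ be a lattice valuation, with induced morphism $\rho:\Lambda\to\Gamma$. Its triangle inequality gives $\rho(\tau_x)\geq0$, so $\rho(\tau_x^-)=0$. Hence $l(\alpha)=\int\rho(\alpha)$ satisfies \eqref{eq:P} and is a positive functional, which depends only on the equivalence class of $\uv$. We have $\|\rho(\alpha)\|=l(|\alpha|)$. So if a second lattice valuation, with morphism $\rho'$, gives the same $l$, then $\rho(\alpha)\mapsto\rho'(\alpha)$ is a well-defined isometric isomorphism between dense sublattices. It extends by continuity to an equivalence.

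Every positive functional arises in this way. Write it as $l_\mu$ with $\mu$ admissible, let $\rho(\alpha)\in L^1(\mu)$ be the function $v\mapsto v(\alpha)$, and let $\Gamma$ be the closure of $\rho(\Lambda)$. Then $\Gamma$ is an $L^1$-lattice. The homomorphism $\uv(x)=\rho(\adiv x)$ satisfies the triangle inequality by \eqref{eq:tau}, because each $\tau_x$ is effective. Its functional is $l_\mu$.

Finally, for corresponding structures and $a\in F^\times$, the number $l(\adiv a)$ is equal to each of
\[
R_{x_1}(a),\qquad-h(a),\qquad\mu_a(\Omega(a))-\mu_{a^{-1}}(\Omega(a^{-1})),\qquad\int v(a)\,d\mu,\qquad\int\uv(a).
\]
For the third expression, note that $\mu_a$ has total mass $l((\adiv a)^+)$. So if one of the six structures is global, all of them are.
\end{proof}

\end{document}
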